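\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{applemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!d}
\newcommand{\red}{\mathrm{red}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sym}{sym}

\title{Isometric Embeddings of Supermanifolds:\\ Obstruction and Construction}
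\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a Riemannian supermanifold of dimension $m|2n$.
Evaluated on odd tangent vectors, its curvature tensor gives a biquadratic form, which we call the odd curvature.
We prove that $M$ embeds isometrically in a Euclidean superspace if and only if its odd curvature is a finite sum of squares of smooth two-forms on the odd tangent bundle.
In particular, Nash's embedding theorem fails, even locally, in every dimension with $n>0$.
It becomes true when timelike directions are allowed in the target.
Locally $4n-3$ of them always suffice, and for infinitely many $n$ at least $4n-5$ are needed.
\end{abstract}

\section{Introduction}
This article determines which Riemannian supermanifolds are isometric to submanifolds of flat superspace.
For ordinary manifolds the answer is the theorem of Nash~\cite{Na}: every smooth Riemannian manifold embeds isometrically in some $\R^N$.
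The theorem was extended to indefinite metrics by Clarke~\cite{Cl} and Greene~\cite{Gre}, and the dimension $N$ was lowered by Gromov and Günther, see~\cite{Gro,Gu}.
The book~\cite{Gro} is a general reference.

A supermanifold has anticommuting coordinates in addition to the commuting ones~\cite{Le,DM}.
Metrics on supermanifolds appear, for instance, on the symmetric superspaces of random matrix theory~\cite{Zi}.
They have a Levi-Civita connection~\cite{MS}, and their intrinsic geometry has been developed by Goertsches~\cite{Go}, and for more general gradings by Bruce and Grabowski~\cite{BG}.

To our knowledge, it has remained open whether Nash's theorem holds in this setting.
We show that it does not, that there is exactly one obstruction, and that the obstruction is a positivity condition on one component of the curvature.

Let us state the problem.
We call a metric $g$ on a supermanifold $M$ Riemannian if it induces a positive definite metric $g_\red$ on the reduced manifold $M_\red$.
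The flat superspace $\R^{p,q|2k}$ has $p$ spacelike and $q$ timelike even directions, and $2k$ odd directions.
It is Euclidean if $q=0$.
An isometric map $M\to\R^{p,q|2k}$ consists of even functions $u_j$ and odd functions $\phi_j$, $\psi_j$ on $M$ which solve
\[
	g=\sum_{j=1}^{p}(\dd u_j)^2-\sum_{j=p+1}^{p+q}(\dd u_j)^2+\sum_{j=1}^k\dd\phi_j\dd\psi_j .
\]

The odd tangent vectors of $M$ form a vector bundle $E\to M_\red$.
For $a,b\in E_x$ we define the odd curvature by
\[
	\kappa(a,b)=\tfrac12\,g\bigl(R(a,a)b,b\bigr).
\]
On odd vectors the second fundamental form $\II$ of an isometric map is antisymmetric.
The Gauß equation therefore loses one of its two terms and says that $\kappa(a,b)$ is the squared length of $\II(a,b)$.
This gives a necessary condition for the existence of an isometric map.
Our main result is that the condition is sufficient.

\begin{maintheorem}\label{thm:A}
Let $(M,g)$ be a Riemannian supermanifold of dimension $m|2n$, compact or not, and let $q\geq0$.
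The following are equivalent:
\begin{enumerate}
\item $M$ has an isometric immersion in $\R^{p,q|2k}$ for some $p$ and $k$.
\item $M$ has an isometric embedding in $\R^{p,q|2k}$ for some $p$ and $k$.
\item For some $r$ there are smooth sections $\omega_1,\dots,\omega_{r+q}$ of $\bigwedge^2E^\vee$ with
\[
	\kappa(a,b)=\sum_{j=1}^{r}\omega_j(a,b)^2-\sum_{j=r+1}^{r+q}\omega_j(a,b)^2 .
\]
\end{enumerate}
If the third condition holds, every isometric embedding $M_\red\to\R^N$ extends to an isometric embedding $M\to\R^{N+r,q|2k}$ with $k\leq C(m+n)^6$, where $C$ is an absolute constant.
The third condition always holds with $r=q=n(2n-1)+m$.
\end{maintheorem}

The odd curvature can be prescribed freely.
Hence for all $m\geq 0$ and $n\geq1$ there are Riemannian supermanifolds of dimension $m|2n$ of which no open subset immerses isometrically in a Euclidean superspace.
Hyperbolic superspace is an example.
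On the other hand, if $2n\leq4$, positive odd curvature suffices for a Euclidean embedding.

One may then ask how many timelike directions are really needed.
Let $q(n)$ be the least $q$ such that every Riemannian supermanifold of odd dimension $2n$ is locally isometric to a submanifold of some $\R^{p,q|2k}$.

\begin{maintheorem}\label{thm:B}
For all $n\geq1$ we have
\[
	2n-1\leq q(n)\leq 4n-3 .
\]
Equality holds on the left if and only if $2n\in\{2,4,8\}$.
If $n-1$ is a power of two, then $q(n)\geq 4n-5$.
\end{maintheorem}

We know of no earlier general result on the isometric embedding problem for $n>0$.
The closest precedents concern other structures.
Roček and Wadhwa~\cite{RW} found a curvature obstruction to the analogue of Yau's theorem on Kähler supermanifolds.
Rothstein~\cite{Ro} brought even symplectic forms to a normal form by nilpotent changes of splitting, a device which we use once.
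That indefinite directions in the target make the embedding equations easier to solve is familiar from~\cite{Cl,Gre,Gro}.
Here the odd directions play this role, and the main point is to find out exactly how much they can absorb.
The convex geometry of $\kappa$ turns out to be that of sectional curvature, as studied in~\cite{Th,Zo,BM,BKM}.

There are three further sections.
Section~\ref{sec:curv} fixes notation, introduces the odd curvature and derives the obstruction.
Section~\ref{sec:odd} contains the main argument, an analysis of the tensors $\sum\dd\phi_j\dd\psi_j$ with odd $\phi_j$ and $\psi_j$.
In Section~\ref{sec:emb} we construct the embeddings, extend the result to families, give examples and prove Theorem~\ref{thm:B}.
The linear algebra needed for Theorem~\ref{thm:B} is in the appendix.

\section{Definition of the odd curvature}\label{sec:curv}

\subsection{Metrics on supermanifolds}
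Supermanifolds are real, smooth, Hausdorff and second countable, and are understood as ringed spaces~\cite{Le,DM}.
A metric on $M$ is an even, supersymmetric, nondegenerate bilinear form on the tangent sheaf.
Unless it is called Riemannian, its reduction may have any signature.
We regard the bundle $E$ of odd tangent vectors as an ordinary real vector bundle on $M_\red$.
A metric induces a symplectic form on $E$, so the rank of $E$ is an even number $2n$.

We calculate with quadratic forms instead of bilinear forms.
The functions on the tangent bundle which are polynomial along the fibers form a supercommutative algebra, generated by the functions $f$ on $M$ and their differentials $\dd f$.
Here $\dd f$ has the same parity as $f$, and
\[
	\dd(ff')=(\dd f)f'+f\dd f' .
\]
Thus odd functions and their differentials all anticommute with each other, while even functions and their differentials are central.
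No exterior products of differential forms on $M$ will occur.
Let $\cQ$ be the space of even elements which are homogeneous of degree two in the differentials.
Evaluation on the tautological even vector field identifies even supersymmetric bilinear forms with elements of $\cQ$, compatibly with pullback.

The flat superspace $\R^{p,q|2k}$ has even coordinates $y_j$, odd coordinates $\eta_j,\zeta_j$ and the metric
\[
	\sum_{j=1}^{p+q}\epsilon_j(\dd y_j)^2+\sum_{j=1}^k\dd\eta_j\dd\zeta_j ,
\]
where $p$ of the signs $\epsilon_j$ are positive and $q$ are negative.
We write $\R^{p|2k}$ if $q=0$.
A map $\Phi\colon(M,g)\to(N,h)$ is isometric if $\Phi^*h=g$.
Since $g$ is nondegenerate, an isometric map is an immersion.
It is an embedding if its reduction is an embedding.

Every nilpotent even function $u$ determines a section $[u]$ of $\bigwedge^2E^\vee$ by
\begin{equation}
	[u](a,b)=(YXu)(x),\qquad a,b\in E_x,
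\end{equation}
where $X$ and $Y$ are odd vector fields with values $a$ and $b$ at $x$.
In coordinates, $[u]$ is the part of $u$ which is quadratic in the odd variables.
Products such as $[u][v]$ or $\omega^2$ always mean pointwise products of functions of $(a,b)$.

Let $\cK$ be the vector bundle on $M_\red$ whose fiber at $x$ consists of the functions $(a,b)\mapsto Q(a\wedge b)$, for $Q$ a quadratic form on $\bigwedge^2E_x$.
The kernel of the multiplication map $\bigwedge^2E^\vee\otimes\bigwedge^2E^\vee\to\cK$ is spanned by the tensors
\begin{equation}\label{eq:kernel}
	\alpha\beta\otimes\gamma\delta-\gamma\delta\otimes\alpha\beta,
	\qquad
	\alpha\beta\otimes\gamma\delta+\beta\gamma\otimes\alpha\delta+\gamma\alpha\otimes\beta\delta,
\end{equation}
with $\alpha,\beta,\gamma,\delta\in E^\vee$.
Indeed, the second tensor lies in the kernel by the Plücker relation.
Modulo~\eqref{eq:kernel} every tensor is an algebraic curvature tensor, and these are determined by their sectional curvature.

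\subsection{The Gauß equation}
A metric $g$ has a Levi-Civita connection $\nabla$ with curvature tensor $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, see~\cite[Section~4.2]{Go}.
The brackets are graded.
For an odd vector field $X$ we thus have $R(X,X)=2\nabla_X\nabla_X-\nabla_{[X,X]}$, which need not vanish.

\begin{defn}
The odd curvature of $(M,g)$ is the function
\[
	\kappa_g(a,b)=\tfrac12\,g\bigl(R(a,a)b,b\bigr),\qquad a,b\in E_x,\quad x\in M_\red .
\]
\end{defn}

Let $\Phi\colon(M,g)\to(N,h)$ be isometric.
Then $\Phi^*TN$ is the orthogonal sum of $TM$ and a normal bundle.
The pullback $D$ of the Levi-Civita connection of $N$ decomposes as $D_XY=\nabla_XY+\II(X,Y)$, and the tensor $\II$ is supersymmetric.
At a point $x$ it therefore restricts to an antisymmetric map from $E_x\times E_x$ to the even part of the normal space.

\begin{prop}[Gauß equation]\label{prop:gauss}
For all $a,b\in E_x$,
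\[
	\kappa_g(a,b)=\kappa_h(\Phi_*a,\Phi_*b)+h\bigl(\II(a,b),\II(a,b)\bigr).
\]
\end{prop}
\begin{proof}
Let $X$ and $Y$ be odd vector fields on $M$ and put $Z=\II(X,Y)$.
The normal field $Z$ is even.
Applying $X$ to $h(Z,Y)=0$ gives
\[
	h(D_XZ,Y)=-h(Z,D_XY)=-h(Z,Z).
\]
Hence $h(D_XD_XY,Y)=g(\nabla_X\nabla_XY,Y)-h(Z,Z)$.
We also have $h(D_{[X,X]}Y,Y)=g(\nabla_{[X,X]}Y,Y)$, and so
\[
	h\bigl(R^N(X,X)Y,Y\bigr)=g\bigl(R(X,X)Y,Y\bigr)-2h(Z,Z).
\]
Now evaluate at $x$.
\end{proof}

\begin{cor}\label{cor:graph}
Let $(N,h)$ be a supermanifold with a metric and $P\colon M\to N$ a map whose reduction is a diffeomorphism.
Let $u_j$ be nilpotent even functions and $\phi_j,\psi_j$ odd functions on $M$.
If
\[
	g=P^*h+\sum_j\epsilon_j(\dd u_j)^2+\sum_j\dd\phi_j\dd\psi_j
\]
is a metric, then $\kappa_g=P^*\kappa_h+\sum_j\epsilon_j[u_j]^2$.
\end{cor}
\begin{proof}
The map $(P,u,\phi,\psi)\colon M\to N\times\R^{p,q|2k}$ is isometric, and its reduction has image $N_\red\times\{0\}$.
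The even part of each normal space is therefore $\R^{p,q}$.
The components of $D_XY$ along $\R^{p,q}$ are $XYu_j$, so the components of $\II(a,b)$ are $-[u_j](a,b)$.
The flat factor does not contribute to the curvature of the target, and Proposition~\ref{prop:gauss} gives the formula.
\end{proof}

\begin{ex}[The smallest example]\label{ex:small}
On $\R^{0|2}$ we have $(\dd(\theta_1\theta_2))^2=-2\theta_1\theta_2\dd\theta_1\dd\theta_2$.
Let $H$ be $\R^{0|2}$ with the metric
\[
	\dd\theta_1\dd\theta_2-\bigl(\dd(\theta_1\theta_2)\bigr)^2=(1+2\theta_1\theta_2)\dd\theta_1\dd\theta_2 .
\]
Its odd curvature is $-[\theta_1\theta_2]^2$, so $H$ has no isometric map to a Euclidean superspace.
This can also be seen by hand.
Odd functions on $\R^{0|2}$ are linear, and even functions have the form $c_j'+c_j\theta_1\theta_2$.
Every tensor induced from $\R^{p|2k}$ is thus of the form $\bigl(c-2\sum_jc_j^2\,\theta_1\theta_2\bigr)\dd\theta_1\dd\theta_2$ with real $c$ and $c_j$.
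\end{ex}

\begin{ex}[Spheres and hyperbolic spaces]
On the unit sphere in $\R^{m+1|2n}$ and on the unit hyperboloid $H^{m|2n}\subset\R^{m,1|2n}$, the position vector $z$ is a unit normal and $\II(a,b)=\pm g(a,b)z$.
The sphere has odd curvature $g(a,b)^2$, and $H^{m|2n}$ has odd curvature $-g(a,b)^2$.
For $n\geq1$, no nonempty open subset of $H^{m|2n}$ immerses isometrically in a Euclidean superspace.
\end{ex}

\subsection{Splittings and weights}\label{ssec:weights}
By Batchelor's theorem~\cite{Ba} there is a splitting of $M$, that is, an isomorphism of $\cO_M$ with the sheaf of sections of $\bigwedge E^\vee$ which induces the identity on the associated graded sheaf.
A splitting gives a projection $\pi\colon M\to M_\red$.
It turns sections of $E^\vee$ into odd functions, and a section $\omega$ of $\bigwedge^2E^\vee$ into an even function $u$ with $[u]=\omega$.

An adapted chart consists of coordinates on $M_\red$ and a local frame of $E^\vee$.
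We give weight one to the odd coordinates and to their differentials, and weight zero to functions on $M_\red$ and to their differentials.
Changes of adapted charts preserve the weight.
So every $t\in\cQ$ decomposes as $t=t_0+t_2+t_4+\dotsb$, and for a metric $g_0=\pi^*g_\red$.
Let $\cQ^4\subset\cQ$ be the subspace where $t_0=t_2=0$.
It does not depend on the splitting, because it is cut out by the fourth power of the ideal sheaf generated by the odd functions and their differentials.

To avoid gluing, we work with global generators.
By general position there are functions $x^1,\dots,x^l$ on $M_\red$ whose differentials span every cotangent space, and sections $\theta^1,\dots,\theta^s$ which span every fiber of $E^\vee$, with
\[
	l\leq 2m,\qquad s\leq m+2n .
\]
Near any point, some of the $x^i$ and $\theta^A$ form an adapted chart.
If a tensor is locally a linear combination of certain monomials in $\theta^A$, $\dd\theta^A$ and $\dd x^i$, then by a partition of unity it is globally a linear combination of the same monomials.
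This holds for coefficients in $C^\infty(M_\red)$ and for even coefficients in $\cO_M$.

\section{The space of tensors induced by odd functions}\label{sec:odd}
Let $\cS\subset\cQ$ be the set of finite sums
\[
	\sum_{j=1}^k\dd\phi_j\dd\psi_j,
\]
where $\phi_j$ and $\psi_j$ are globally defined odd functions.
These are the tensors induced by maps to the flat spaces $\R^{0|2k}$.
The set $\cS$ is a real vector space, and we write $t\equiv t'$ if $t-t'\in\cS$.
The least possible $k$ is called the length of an element of $\cS$.
In this section we show that, modulo $\cS$ and for a suitable splitting, a metric is determined by its reduction and by one section of $\cK$.

\subsection{Product identities}
For odd functions $\alpha$ and $\beta$ put
\[
	\sigma(\alpha,\beta)=\alpha\dd\beta+\beta\dd\alpha .
\]
Since $\dd(\alpha\beta)=\alpha\dd\beta-\beta\dd\alpha$, we have
\begin{equation}\label{eq:split}
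	2\alpha\dd\beta=\sigma(\alpha,\beta)+\dd(\alpha\beta).
\end{equation}

\begin{lemma}\label{lem:identities}
Let $\alpha,\beta,\gamma,\delta,\mu,\nu$ be odd functions and $e,f$ even functions.
The following tensors lie in $\cS$, with length bounded by an absolute constant:
\begin{enumerate}
\item[(a)] $f\,\sigma(\alpha,\beta)\dd e$,
\item[(b)] $\alpha\beta\dd f\dd e$,
\item[(c)] $\alpha\beta\gamma\dd\delta\dd e$,
\item[(d)] $\alpha\beta\gamma\delta\dd\mu\dd\nu$,
\item[(e)] $\alpha\beta\dd\gamma\dd\delta-\gamma\delta\dd\alpha\dd\beta$,
\item[(f)] $\alpha\beta\dd\gamma\dd\delta+\beta\gamma\dd\alpha\dd\delta+\gamma\alpha\dd\beta\dd\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Leibniz rule gives
\[
	\sigma(\alpha,\beta)\dd e=\dd(e\alpha)\dd\beta-\dd\alpha\dd(e\beta)\in\cS
\]
and
\[
	\sigma(\alpha,f\beta)=f\sigma(\alpha,\beta)+\alpha\beta\dd f,
	\qquad
	\sigma(f\alpha,\beta)=f\sigma(\alpha,\beta)-\alpha\beta\dd f .
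\]
Multiply the last two equations by $\dd e$.
Their sum gives~(a) and their difference gives~(b).
By~\eqref{eq:split},
\[
	2\alpha\beta\gamma\dd\delta\dd e=\alpha\beta\,\sigma(\gamma,\delta)\dd e+\alpha\beta\dd(\gamma\delta)\dd e,
\]
so~(c) follows from~(a) and~(b).
The tensor in~(f) equals $\dd(\alpha\beta\gamma)\dd\delta$.

For the two remaining cases, suppose that an expression $T$ in three arguments is antisymmetric in the first two and, modulo $\cS$, symmetric in the last two.
Then $T\equiv0$, because
\[
	T_{123}=-T_{213}\equiv-T_{231}=T_{321}\equiv T_{312}=-T_{132}\equiv-T_{123}.
\]
For~(d) take $T(\gamma,\delta,\nu)=\alpha\beta\gamma\delta\dd\mu\dd\nu$.
By~(c),
\[
	T(\gamma,\nu,\delta)-T(\gamma,\delta,\nu)=\alpha\beta\gamma\dd\mu\dd(\delta\nu)\equiv0 .
\]
For~(e) take $T(\alpha,\beta,\delta)=\alpha\beta\dd\gamma\dd\delta-\gamma\delta\dd\alpha\dd\beta$.
By~(a),
\begin{align*}
	T(\alpha,\delta,\beta)-T(\alpha,\beta,\delta)
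	&=(\alpha\dd\gamma+\gamma\dd\alpha)(\beta\dd\delta-\delta\dd\beta)\\
	&=\sigma(\alpha,\gamma)\dd(\beta\delta)\equiv0 .
\end{align*}
Every step uses a fixed number of products, which gives the bound on the length.
\end{proof}

\subsection{Tensors of weight at least four}
Fix a splitting and let $t\in\cQ^4$.
In an adapted chart, $t_4$ consists of terms of the shape $\theta\theta\dd\theta\dd\theta$ and of terms containing some $\dd x$.
Modulo the $\dd x$, the differentials $\dd\theta$ transform like the $\theta$.
The terms of the first kind therefore define a section $\sym(t)$ of $\bigwedge^2E^\vee\otimes\bigwedge^2E^\vee$, normalized by
\[
	\sym(\alpha\beta\dd\gamma\dd\delta)=\alpha\beta\otimes\gamma\delta
\]
for sections $\alpha,\beta,\gamma,\delta$ of $E^\vee$.
We define a section $c(t)$ of $\cK$ by
\[
	c(t)(a,b)=-\tfrac12\sym(t)(a,b;a,b).
\]

\begin{lemma}\label{lem:square}
For sections $u,v$ of $\bigwedge^2E^\vee$ we have $c(\dd u\dd v)=[u][v]$.
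\end{lemma}
\begin{proof}
It suffices to take $u=\alpha\beta$ and $v=\gamma\delta$.
Then
\[
	\dd u\dd v=-\alpha\gamma\dd\beta\dd\delta+\alpha\delta\dd\beta\dd\gamma+\beta\gamma\dd\alpha\dd\delta-\beta\delta\dd\alpha\dd\gamma .
\]
Hence $c(\dd u\dd v)=[\alpha\gamma][\beta\delta]-[\alpha\delta][\beta\gamma]$.
By the Plücker relation this is $[\alpha\beta][\gamma\delta]$.
\end{proof}

\begin{prop}\label{prop:four}
If $t\in\cQ^4$ and $c(t)=0$, then $t\in\cS$, with length $O((m+n)^6)$.
\end{prop}
\begin{proof}
The section $\sym(t)$ takes values in the subbundle spanned by the tensors~\eqref{eq:kernel}.
These are multilinear in $\alpha,\beta,\gamma,\delta$.
So $\sym(t)$ is a sum of at most $2s^4$ of them, in which $\beta,\gamma,\delta$ are among the generators $\theta^A$ and $\alpha$ is a generator times a smooth function.
Each summand is the symbol of a tensor of type~(e) or~(f) in Lemma~\ref{lem:identities}.
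These tensors lie in $\cS\cap\cQ^4$.
After subtracting them we may assume that $\sym(t)=0$.

Now, in any adapted chart, a term of $t$ with no factor $\dd\theta$ has at least four factors~$\theta$.
A term with one factor $\dd\theta$ has at least three, and a term with two factors $\dd\theta$ has at least four.
By Section~\ref{ssec:weights}, $t$ is globally a linear combination, with even coefficients, of the monomials
\[
	\theta^A\theta^B\dd x^i\dd x^j,\qquad
	\theta^A\theta^B\theta^C\dd\theta^D\dd x^i,\qquad
	\theta^A\theta^B\theta^C\theta^D\dd\theta^F\dd\theta^G .
\]
Absorb each coefficient into the first odd factor.
The resulting terms are of the types~(b), (c) and~(d), and there are at most $s^2l^2+s^4l+s^6$ of them.
\end{proof}

\subsection{Choice of the splitting}
In weight two, a part of the metric may survive modulo $\cS$.
We remove it by changing the projection to $M_\red$.

\begin{prop}\label{prop:two}
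For every metric $g$ on $M$ there is a splitting such that
\[
	g=\pi^*g_\red+t'+t,\qquad t'\in\cS,\quad t\in\cQ^4,
\]
where $t'$ has length $O((m+n)^4)$.
\end{prop}
\begin{proof}
Start with any splitting.
The component $g_2$ is a sum of terms
\[
	f\dd\theta^A\dd\theta^B,\qquad f\theta^A\dd\theta^B\dd x^i,\qquad f\theta^A\theta^B\dd x^i\dd x^j
\]
with $f\in C^\infty(M_\red)$.
Terms of the third kind lie in $\cS$ by Lemma~\ref{lem:identities}(b).
Terms of the first kind reduce to the second kind, since
\[
	f\dd\theta^A\dd\theta^B=\dd(f\theta^A)\dd\theta^B-\theta^A\dd\theta^B\dd f
\]
and $\dd f$ is a linear combination of the $\dd x^i$.
For the second kind, \eqref{eq:split} and Lemma~\ref{lem:identities}(a) give
\[
	2f\theta^A\dd\theta^B\dd x^i\equiv\dd(f\theta^A\theta^B)\dd x^i .
\]
Thus there are sections $v_i$ of $\bigwedge^2E^\vee$ with
\begin{equation}\label{eq:g2}
	g_2\equiv\sum_i\dd v_i\dd x^i .
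\end{equation}

Define vector fields $Y_i$ on $M_\red$ by $2g_\red(Y_i,\cdot)=\dd x^i$, and choose a connection $\nabla^E$ on $E$.
Then $X=\sum_iv_i\nabla^E_{Y_i}$ is an even derivation of $\cO_M$ which raises the weight by two.
Hence $\tau=\exp X$ is a finite sum.
It is an automorphism of $\cO_M$ and induces the identity on the associated graded sheaf.
Extend $X$ and $\tau$ to tensors so that they commute with $\dd$.
In local coordinates $z^j$ on $M_\red$ we have $X(\dd z^j)=\sum_i\dd(v_iY_i^j)$, and therefore
\[
	Xg_0=\sum_i\dd v_i\dd x^i+\sum_iv_i\,L_{Y_i}g_\red .
\]
The second sum consists of terms of the third kind.
Together with~\eqref{eq:g2} this shows that $t'=g_2-Xg_0$ lies in $\cS$.
We have used Lemma~\ref{lem:identities} only $O((m+n)^4)$ times.

The tensor $t=g-\tau(g_0)-t'$ has no components of weight zero or two.
Finally, if we compose the given splitting with $\tau$, the pullback of $g_\red$ along the new projection is~$\tau(g_0)$.
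\end{proof}

\section{Isometric embeddings}\label{sec:emb}
We first embed $M$ in the product of $M_\red$ with a flat superspace.
This step uses only Sections~\ref{sec:curv} and~\ref{sec:odd}.
Nash's theorem enters afterwards, and is applied to $M_\red$ alone.

\subsection{Graphs over the reduced manifold}
\begin{theorem}\label{thm:graph}
Let $g$ be a metric of any signature on a supermanifold $M$ of dimension $m|2n$.
Then $\kappa_g$ is a section of $\cK$, and for $p,q\geq0$ the following are equivalent:
\begin{enumerate}
\item For some $k$ there is an isometric embedding $M\to M_\red\times\R^{p,q|2k}$ with reduction $x\mapsto(x,0)$.
\item There are smooth sections $\omega_j$ of $\bigwedge^2E^\vee$ with $\kappa_g=\sum_{j=1}^{p+q}\epsilon_j\omega_j^2$, where $p$ signs are positive and $q$ are negative.
\end{enumerate}
In that case one can take $k\leq C(m+n)^6$ for an absolute constant $C$.
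\end{theorem}
\begin{proof}
The first condition implies the second by Corollary~\ref{cor:graph} with $N=M_\red$.

For the converse, write $g=\pi^*g_\red+t'+t$ as in Proposition~\ref{prop:two}.
The products of the sections $[\theta^A\theta^B]$ generate $\cK$.
By polarization, the section $c(t)$ thus has some representation as a finite sum
\begin{equation}\label{eq:rep}
	c(t)=\sum_j\epsilon_j\omega_j^2,\qquad \epsilon_j=\pm1 .
\end{equation}
Take any such representation, and let $u_j$ be the even function corresponding to $\omega_j$ under the splitting.
By Lemma~\ref{lem:square} and Proposition~\ref{prop:four}, the tensor $t-\sum_j\epsilon_j(\dd u_j)^2$ lies in $\cS$.
Hence there are odd functions $\phi_j,\psi_j$ with
\begin{equation}\label{eq:normalform}
	g=\pi^*g_\red+\sum_j\epsilon_j(\dd u_j)^2+\sum_{j=1}^k\dd\phi_j\dd\psi_j,
	\qquad k\leq C(m+n)^6 .
\end{equation}
Corollary~\ref{cor:graph}, applied to~\eqref{eq:normalform}, shows that $\kappa_g=c(t)$.
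In particular $\kappa_g$ is a section of~$\cK$.

It follows that the representation of $\kappa_g$ in the second condition may be used in~\eqref{eq:rep}.
Then~\eqref{eq:normalform} says that $(\pi,u,\phi,\psi)$ is the required embedding.
\end{proof}

\begin{lemma}\label{lem:squares}
Put $\rho=n(2n-1)+m$.
Every smooth positive definite quadratic form on $\bigwedge^2E$ is a sum of $\rho$ squares of sections of $\bigwedge^2E^\vee$.
Every section of $\cK$ is a difference of two such sums.
\end{lemma}
\begin{proof}
The bundle $\bigwedge^2E$ has rank $n(2n-1)$, so it embeds in the trivial bundle of rank~$\rho$.
Any two Euclidean structures on a vector bundle are isomorphic.
So the embedding can be chosen isometric for the given form, and its components are the required sections.

A section of $\cK$ lifts to a smooth quadratic form $Q$ on $\bigwedge^2E$.
Multiplying any Euclidean structure by a sufficiently large function gives a positive definite form $P$ for which $Q+P$ is also positive definite.
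Now write $Q=(Q+P)-P$.
\end{proof}

We now have all the ingredients of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The second condition implies the first.
Given an isometric immersion in $\R^{p,q|2k}$, the $p+q$ components of $\II$ on $E\times E$ are smooth sections of $\bigwedge^2E^\vee$.
So Proposition~\ref{prop:gauss} gives the third condition.

Assume the third condition.
Theorem~\ref{thm:graph} gives an isometric embedding of $M$ in $M_\red\times\R^{r,q|2k}$ with $k\leq C(m+n)^6$.
Composing with any isometric embedding of the first factor in $\R^N$ yields an isometric embedding $M\to\R^{N+r,q|2k}$ which extends it.
An isometric embedding of $M_\red$ in some $\R^N$ exists by Nash's theorem~\cite{Na,Gro}.
The last assertion is Lemma~\ref{lem:squares}.
\end{proof}

\begin{rem}
If $g_\red$ is indefinite, then $M_\red$ embeds isometrically in some $\R^{p,q}$, see~\cite{Gre}.
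By Theorem~\ref{thm:graph} and Lemma~\ref{lem:squares}, every supermanifold with a metric of any signature is therefore isometric to a submanifold of some $\R^{p,q|2k}$.
The case $p=q=0$ of Theorem~\ref{thm:graph} says that the metrics with $\kappa=0$ are exactly those which embed over the identity in some $M_\red\times\R^{0|2k}$.
\end{rem}

\subsection{Families}
In supergeometry one often lets all data depend on auxiliary odd parameters.
These create no further obstruction.
Let $B$ be a superpoint with odd coordinates $\lambda^1,\dots,\lambda^w$.
A family of metrics on $M$ is a metric on $M\times B$ relative to $B$.
It is described as before, with the additional rule $\dd\lambda^j=0$.

\begin{prop}
Let $g$ be a family of metrics on $M$ over $B$, let $\bar g$ be its restriction to $\lambda=0$, and fix $p$ and $q$.
There is a family of isometric embeddings of $(M,g)$ in some $\R^{p,q|2k}$ if and only if $(M,\bar g)$ embeds isometrically in some $\R^{p,q|2k}$.
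\end{prop}
\begin{proof}
A family of embeddings can be restricted to $\lambda=0$.
For the converse it suffices to write $g-\bar g$ as a finite sum $\sum\dd\phi_j\dd\psi_j$ with odd functions on $M\times B$, and to append these functions to an embedding of $(M,\bar g)$.

Lemma~\ref{lem:identities} holds on $M\times B$ with the same proof.
The tensor $g-\bar g$ is a finite sum of terms
\[
	\lambda\beta\dd x^i\dd x^j,\qquad f\lambda\dd\theta^A\dd x^i,\qquad\lambda\beta\dd\theta^A\dd\theta^B,
\]
where $\lambda$ is one of the parameters, $\beta$ is odd and $f$ is even.
The first is of type~(b).
The second equals $f\sigma(\lambda,\theta^A)\dd x^i$ and is of type~(a).
By~(e), the third is congruent to $\theta^A\theta^B\dd\lambda\dd\beta=0$.
\end{proof}

\subsection{Targets with positive definite reduction}
Every section of $\cK$ occurs as an odd curvature.
Indeed, by Corollary~\ref{cor:graph}, replacing $g$ by $g+\sum_j\epsilon_j(\dd u_j)^2$ with nilpotent $u_j$ adds $\sum_j\epsilon_j[u_j]^2$ to $\kappa$ and leaves $g_\red$ unchanged.
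By Lemma~\ref{lem:squares} the added section is arbitrary.
So Theorem~\ref{thm:A} turns known facts about sums of squares into statements about embeddings.

We call $\kappa$ positive if $\kappa(a,b)>0$ for all linearly independent $a$ and $b$.
Following the terminology of~\cite{BM} for sectional curvature, we call $\kappa$ strongly positive if at each point it is induced by a positive definite quadratic form on $\bigwedge^2E_x$.

\begin{cor}\label{cor:positive}
Let $M$ be a Riemannian supermanifold of dimension $m|2n$ whose reduction embeds isometrically in $\R^N$.
Suppose that $\kappa$ is strongly positive, or that $2n\leq4$ and $\kappa$ is positive.
Then $M$ embeds isometrically in $\R^{N+n(2n-1)+m|2k}$ for some $k$.
\end{cor}
\begin{proof}
In rank two, positivity and strong positivity trivially agree.
In rank four they agree by Thorpe's theorem that a curvature tensor of positive sectional curvature on $\R^4$ becomes positive definite on bivectors after adding a multiple of the volume form, see~\cite{Th,BM}.

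Let $\kappa$ be strongly positive.
A positive definite lift of $\kappa$ at one point extends to a smooth lift, which is positive definite nearby.
Positive definite lifts form a convex set, so a partition of unity gives a global one.
Now apply Lemma~\ref{lem:squares} and Theorem~\ref{thm:A}.
\end{proof}

\begin{ex}[Odd dimension two]
For $n=1$ the line bundle $\bigwedge^2E^\vee$ is trivialized by $g$, and $\kappa(a,b)=f\,g(a,b)^2$ for a function $f$ on $M_\red$.
A Euclidean embedding exists if and only if $f$ is a finite sum of squares of smooth functions.
For $m\geq4$ there are nonnegative smooth functions on $\R^m$ which are not of this form~\cite{BBCP}.
So $\kappa\geq0$ is not sufficient.
\end{ex}

\begin{ex}[Odd dimension at least six]
For $2n\geq6$ there are quadratic forms on $\bigwedge^2\R^{2n}$ which are nonnegative on decomposable bivectors, but do not agree there with a sum of squares~\cite{Zo,BKM}.
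The cone of sums of squares is closed, because all lifts of a given element of $\cK$ have the same trace.
After adding a small multiple of $|a\wedge b|^2$, we obtain a Riemannian metric on $\R^{m|2n}$ with positive odd curvature and no local isometric immersion in a Euclidean superspace.
\end{ex}

Although Euclidean superspace is not a universal target, it becomes one after multiplication with copies of the $0|2$-dimensional space $H$ of Example~\ref{ex:small}.

\begin{cor}
Every Riemannian supermanifold embeds isometrically in $\R^{p|2k}\times H^L$ for some $p$, $k$ and $L$.
\end{cor}
\begin{proof}
For a sufficiently large function $f$ on $M_\red$, the metric
\[
	g'=g+\sum_{A<B}\bigl(\dd(f\theta^A\theta^B)\bigr)^2
\]
has strongly positive odd curvature.
By Corollary~\ref{cor:positive} it is induced by an embedding in a Euclidean superspace.
For each $A<B$, append the map $(f\theta^A,\theta^B)$ to $H$ and the map $(-f\theta^A,\theta^B)$ to the flat $\R^{0|2}$.
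Together these two maps induce $-(\dd(f\theta^A\theta^B))^2$, so the total map induces $g$.
\end{proof}

\subsection{The number of timelike directions}
Let $V=\R^{2n}$.
By a Plücker form we mean a quadratic form on $\bigwedge^2V$ which vanishes on all decomposable bivectors.
These are the forms $w\mapsto\eta(w\wedge w)$ with $\eta\in\bigwedge^4V^\vee$.

\begin{prop}\label{prop:q}
The number $q(n)$ is the least codimension of a subspace $W\subset\bigwedge^2V$ on which some Plücker form is positive definite.
\end{prop}
\begin{proof}
Choose a Riemannian metric on $\R^{m|2n}$, for any $m$, with $\kappa(a,b)=-|a\wedge b|^2$.
Suppose that it embeds locally with $q$ timelike directions.
At one point, Theorem~\ref{thm:A} gives linear forms $\omega_j$ on $\bigwedge^2V$ such that
\[
	|w|^2+\sum_{j=1}^{r}\omega_j(w)^2-\sum_{j=r+1}^{r+q}\omega_j(w)^2
\]
is a Plücker form.
It is positive definite on the common kernel of $\omega_{r+1},\dots,\omega_{r+q}$, which has codimension at most $q$.

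Conversely, let a Plücker form $\eta$ be positive definite on the common kernel $W$ of linear forms $\ell_1,\dots,\ell_q$.
Let $M$ be a Riemannian supermanifold of odd dimension $2n$.
Near a point $x_0$, trivialize $E$ and lift $\kappa$ to a smooth family $Q_x$ of quadratic forms on $\bigwedge^2V$.
For large $c$ the form $Q_{x_0}+c\eta$ is positive definite on $W$.
For large $c'$ the form
\[
	Q_x+c\eta+c'\sum_{j=1}^q\ell_j^2
\]
is then positive definite on all of $\bigwedge^2V$ at $x=x_0$, and hence near $x_0$.
By Lemma~\ref{lem:squares} it is a sum of smooth squares there.
Since $\eta$ vanishes on decomposable bivectors, the third condition of Theorem~\ref{thm:A} holds near $x_0$ with $q$ negative squares.
\end{proof}

Theorem~\ref{thm:B} follows from Proposition~\ref{prop:q} together with Lemmas~\ref{lem:upper} and~\ref{lem:lower}.

\appendix
\section{Appendix: Positive subspaces of Plücker forms}
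This appendix estimates the codimension in Proposition~\ref{prop:q}.
We call a subspace $W\subset\bigwedge^2V$, $V=\R^{2n}$, admissible if some Plücker form is positive definite on it.
The zero subspace is admissible.

\begin{applemma}\label{lem:upper}
There is an admissible subspace of codimension at most $4n-3$.
If $2n\in\{2,4,8\}$, there is one of codimension $2n-1$.
\end{applemma}
\begin{proof}
Let $e^0,\dots,e^{2n-1}$ be a basis of $V^\vee$ and put $\gamma(t)=\sum_it^ie^i$.
The curve
\[
	\gamma\wedge\gamma'=\sum_{i<j}(j-i)\,t^{i+j-1}\,e^i\wedge e^j
\]
has degree $4n-4$.
Its values therefore span a subspace $U\subset\bigwedge^2V^\vee$ of dimension at most $4n-3$.
We claim that the annihilator $W$ of $U$ is admissible.

Suppose that it is not.
Then the restrictions of the Plücker forms to $W$ form a linear space disjoint from the open cone of positive definite forms.
By the separation theorem there is a nonzero positive semidefinite $P\in S^2W$ which annihilates all Plücker forms.
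Regard $P$ as a symmetric bilinear form on $\bigwedge^2V^\vee$.
Its kernel contains $U$, and
\[
	P(\alpha_1\wedge\alpha_2,\alpha_3\wedge\alpha_4)
	+P(\alpha_2\wedge\alpha_3,\alpha_1\wedge\alpha_4)
	+P(\alpha_3\wedge\alpha_1,\alpha_2\wedge\alpha_4)=0
\]
for all $\alpha_i\in V^\vee$.

Let $\beta$ be a polynomial curve in $V^\vee$ with $\beta\wedge\beta'\in\ker P$ for all $t$.
Differentiating twice shows that $\beta\wedge\beta''$ and $\beta\wedge\beta'''+\beta'\wedge\beta''$ lie in $\ker P$.
The identity above, applied to $\beta,\beta',\beta'',\beta'''$, then reduces to
\[
	0=P(\beta'\wedge\beta'',\beta\wedge\beta''')=-P(\beta'\wedge\beta'',\beta'\wedge\beta'').
\]
As $P$ is semidefinite, $\beta'\wedge\beta''\in\ker P$.

By induction, $\gamma^{(i)}\wedge\gamma^{(i+1)}\in\ker P$ for all $i$ and all $t$.
The formula
\[
	\gamma^{(i)}\wedge\gamma^{(j+1)}=\bigl(\gamma^{(i)}\wedge\gamma^{(j)}\bigr)'-\gamma^{(i+1)}\wedge\gamma^{(j)}
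\]
and induction on $j-i$ now give $\gamma^{(i)}\wedge\gamma^{(j)}\in\ker P$ for all $i\leq j$.
At $t=0$ these elements span $\bigwedge^2V^\vee$.
So $P=0$, a contradiction.

For $2n=2$ the zero subspace has codimension one.
For $2n=4$ the volume form is positive definite on the self-dual bivectors, which have codimension three.
For $2n=8$ the subalgebra $\mathfrak{spin}(7)\subset\bigwedge^2\R^8$ is an eigenspace of the Cayley four-form with nonzero eigenvalue, see~\cite{Br}.
It is thus admissible, and its codimension is $28-21=7$.
\end{proof}

The lower bounds use the classical method of Stiefel and Hopf for nonsingular bilinear maps, see~\cite[\S4]{MiS}.

\begin{applemma}\label{lem:lower}
Let $W$ be admissible of codimension $q$.
Then $q\geq2n-1$, and equality is possible only for $2n\in\{2,4,8\}$.
If $n-1$ is a power of two, then $q\geq4n-5$.
\end{applemma}
\begin{proof}
An admissible subspace contains no nonzero decomposable bivector.
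For each unit vector $a\in V$ the linear map
\[
	a^\perp\to{\textstyle\bigwedge^2}V/W\cong\R^q,\qquad b\mapsto a\wedge b+W,
\]
is therefore injective.
It is unchanged under $(a,b)\mapsto(-a,-b)$.
Hence the tangent bundle of $\R P^{2n-1}$ is a subbundle of the trivial bundle of rank $q$.
This gives $q\geq2n-1$.
In the case of equality $S^{2n-1}$ is parallelizable, so $2n\in\{2,4,8\}$ by the theorem of Bott--Milnor and Kervaire~\cite{BoM,Ke}.

A complement of the tangent bundle has rank $q-2n+1$ and total Stiefel--Whitney class $(1+x)^{-2n}\in\mathbb{F}_2[x]/(x^{2n})$.
Let $2n=2^j+2$ with $j\geq1$.
Then $(1+x)^{2^{j+1}}=1$ in this ring, so $(1+x)^{-2n}=(1+x)^{2n-4}$.
This class is nonzero in degree $2n-4$.
Hence $q-2n+1\geq2n-4$.
\end{proof}

\begin{thebibliography}{BBCP06}
\bibitem[Bat79]{Ba} M.~Batchelor, \emph{The structure of supermanifolds}, Trans. Amer. Math. Soc. 253 (1979), 329--338.
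\bibitem[BKM21]{BKM} R.~G. Bettiol, M.~Kummer and R.~A.~E. Mendes, \emph{Convex algebraic geometry of curvature operators}, SIAM J. Appl. Algebra Geom. 5 (2021), 200--228.
\bibitem[BM18]{BM} R.~G. Bettiol and R.~A.~E. Mendes, \emph{Strongly positive curvature}, Ann. Global Anal. Geom. 53 (2018), 287--309.
\bibitem[BBCP06]{BBCP} J.-M. Bony, F.~Broglia, F.~Colombini and L.~Pernazza, \emph{Nonnegative functions as squares or sums of squares}, J. Funct. Anal. 232 (2006), 137--147.
\bibitem[BM58]{BoM} R.~Bott and J.~Milnor, \emph{On the parallelizability of the spheres}, Bull. Amer. Math. Soc. 64 (1958), 87--89.
\bibitem[BG20]{BG} A.~J. Bruce and J.~Grabowski, \emph{Riemannian structures on $\mathbb{Z}_2^n$-manifolds}, arXiv:2007.07666.
\bibitem[Bry87]{Br} R.~L. Bryant, \emph{Metrics with exceptional holonomy}, Ann. of Math. 126 (1987), 525--576.
\bibitem[Cla70]{Cl} C.~J.~S. Clarke, \emph{On the global isometric embedding of pseudo-Riemannian manifolds}, Proc. Roy. Soc. London A 314 (1970), 417--428.
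\bibitem[DM99]{DM} P.~Deligne and J.~W. Morgan, \emph{Notes on supersymmetry (following Joseph Bernstein)}, in: Quantum Fields and Strings: A Course for Mathematicians, vol.~1, Amer. Math. Soc., 1999, 41--97.
\bibitem[Goe08]{Go} O.~Goertsches, \emph{Riemannian supergeometry}, Math. Z. 260 (2008), 557--593.
\bibitem[Gre70]{Gre} R.~E. Greene, \emph{Isometric embeddings of Riemannian and pseudo-Riemannian manifolds}, Mem. Amer. Math. Soc. 97 (1970).
\bibitem[Gro86]{Gro} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.
\bibitem[G\"un91]{Gu} M.~Günther, \emph{Isometric embeddings of Riemannian manifolds}, Proc. Internat. Congress of Mathematicians (Kyoto, 1990), 1991, 1137--1143.
\bibitem[Ker58]{Ke} M.~Kervaire, \emph{Non-parallelizability of the $n$-sphere for $n>7$}, Proc. Nat. Acad. Sci. USA 44 (1958), 280--283.
\bibitem[Lei80]{Le} D.~A. Leites, \emph{Introduction to the theory of supermanifolds}, Russian Math. Surveys 35 (1980), 1--64.
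\bibitem[MS74]{MiS} J.~Milnor and J.~Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.
\bibitem[MSV96]{MS} J.~Monterde and O.~A. Sánchez-Valenzuela, \emph{The exterior derivative as a Killing vector field}, Israel J. Math. 93 (1996), 157--170.
\bibitem[Nas56]{Na} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956), 20--63.
\bibitem[RW05]{RW} M.~Roček and N.~Wadhwa, \emph{On Calabi--Yau supermanifolds}, Adv. Theor. Math. Phys. 9 (2005), 315--320.
\bibitem[Rot91]{Ro} M.~Rothstein, \emph{The structure of supersymplectic supermanifolds}, in: Differential Geometric Methods in Theoretical Physics, Lecture Notes in Phys. 375, Springer, 1991, 331--343.
\bibitem[Tho71]{Th} J.~A. Thorpe, \emph{The zeros of nonnegative curvature operators}, J. Differential Geom. 5 (1971), 113--125; erratum, ibid. 11 (1976), 315.
\bibitem[Zir96]{Zi} M.~R. Zirnbauer, \emph{Riemannian symmetric superspaces and their origin in random-matrix theory}, J. Math. Phys. 37 (1996), 4986--5018.
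\bibitem[Zol79]{Zo} S.~M. Zoltek, \emph{Nonnegative curvature operators: some nontrivial examples}, J. Differential Geom. 14 (1979), 303--315.
\end{thebibliography}

\end{document}
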